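\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\HH}{{\rm HH}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\ol}{\overline}

\title[The Leibniz rule and zero brackets]
{The Leibniz rule and zero brackets in the Hochschild cohomology
of skew group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group act linearly on a polynomial ring. Shepler and
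Witherspoon proved that two degree 2 Hochschild classes of the skew
group algebra have Gerstenhaber bracket zero whenever both are supported
off the kernel of the action. We give a short proof that needs no
explicit cocycles and no contracting homotopy. It rests on one
observation: modulo the ideal of the relevant fixed space, the cocycle
condition becomes the Leibniz rule. The same observation gives a short
proof of the formula of Negron and Witherspoon for brackets in all
degrees. Both proofs work over any field in which the group order is
invertible.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite dimensional representation of a finite group $G$,
and let $K$ be the kernel of the action. The skew group algebra
$S(V)\#G$ is a noncommutative coordinate ring for the quotient orbifold,
and its deformations include the graded Hecke algebras of
Drinfeld~\cite{Drinfeld} and the symplectic reflection algebras of
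Etingof and Ginzburg~\cite{EG}. First order deformations are classified
by the Hochschild cohomology $\HH^2(S(V)\#G)$, and the first obstruction
to extending them is a Gerstenhaber bracket. A cohomology class has one
component for each element of $G$. Shepler and
Witherspoon~\cite[Theorem~9.2]{SW} proved over $\CC$ that the obstruction
disappears when the components indexed by $K$ are zero:

\medskip
\noindent{\bf Theorem~\ref{main}.}
{\em If two classes in $\HH^2(S(V)\#G)$ are supported off $K$, then
their Gerstenhaber bracket is zero.}
\medskip

We know of two earlier proofs. The original one constructs cocycles on
the bar resolution from quantum partial derivatives, averages them over
$G$, and derives a closed formula for the bracket. Three cases are then
examined, the last by a computation with Demazure operators. (Halbout and
Tang~\cite{HT} use similar cocycles for smooth orbifolds.) Negron and
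Witherspoon~\cite{NW2} later deduced the theorem from a formula, valid in
characteristic zero, that expresses every bracket through Schouten
brackets. Their proof uses the theory developed in~\cite{NW1} and an
explicit contracting homotopy for the Koszul resolution, verified in an
appendix.

Both approaches supply formulas for the values of cochains on polynomials
of arbitrary degree, since these values occur in the bracket. We show
that no such formulas are needed. The bracket of cocycles $\alpha$ and
$\beta$ is built from terms
$$
\bigl(\alpha_g(f,z)-\alpha_g(z,f)\bigr)\,\ol{gh}
\qquad\text{with } f\in S(V^h),\ z\in V^h,
$$
and the coefficient matters only modulo the ideal generated by $(1-gh)V$.
Modulo that ideal, $g$ acts trivially on $S(V^h)$. The cocycle condition
therefore makes the coefficient a derivation in $f$, and it suffices to
consider $f$ linear. This is all that the proof requires, apart from
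linear algebra and the standard description of cohomology as a vector
space.

Several ingredients come from earlier work. Terms of the above shape, and
the fact that $z-{}^gz$ lies in $(1-gh)V$, appear in Case~3 of the proof
in~\cite{SW}. The cyclic sum from which we start is the Jacobi expression
familiar from Poincar\'e-Birkhoff-Witt theorems~\cite{BG,SW2}. Our
Leibniz rule is a twisted form of the classical calculation showing that
a first order deformation of a commutative algebra defines a
biderivation. The contribution here is to use this rule in place of the
explicit constructions.

In Section~\ref{prelim}, we recall the vector space structure of
cohomology, with a proof. In Section~\ref{degree2}, we prove
Theorem~\ref{main}. Section~\ref{general} is not needed for that theorem.
There we apply the same argument in all degrees and recover the formula
of~\cite{NW2}, as well as the vanishing of brackets of constant
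cocycles~\cite[Theorem~8.1]{SW}.

\section{Preliminary material}\label{prelim}

We work over a field $\FF$ in which $|G|$ is invertible, for example
$\FF=\CC$. Put $S=S(V)$. The {\bf skew group algebra} $A=S\#G$ is
$\bigoplus_{g\in G}S\ol g$ with product
$(a\ol g)(b\ol h)=a\,({}^gb)\,\ol{gh}$. For each $g$ in $G$, averaging
over the powers of $g$ gives $V=(1-g)V\oplus V^g$. Let $I_g$ be the ideal
of $S$ generated by $(1-g)V$. Then $g$ acts trivially on $S/I_g$, and so
\begin{equation}\label{untwist}
{}^gf={}^{gh}f\equiv f \pmod{I_{gh}}
\qquad\text{for all } g,h\in G \text{ and } f\in S(V^h).
\end{equation}

\subsection*{Cochains and brackets}
For an algebra $R$ and a bimodule $M$, the {\bf Hochschild cohomology}
$\HH^{\bullet}(R,M)$ is the cohomology of the complex
$C^p(R,M)=\Hom_\FF(R^{\ot p},M)$ with differential
\begin{align*}
\delta c(a_0,\ldots,a_p)={}&a_0\,c(a_1,\ldots,a_p)
+\sum_{i=1}^p(-1)^ic(a_0,\ldots,a_{i-1}a_i,\ldots,a_p)\\
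&+(-1)^{p+1}c(a_0,\ldots,a_{p-1})\,a_p\,.
\end{align*}
The {\bf Gerstenhaber bracket}~\cite{Gerstenhaber} on
$\HH^\bullet(A)=\HH^\bullet(A,A)$ is induced by
$[\alpha,\beta]=\alpha\circ\beta-(-1)^{(p-1)(q-1)}\beta\circ\alpha$
for cochains $\alpha,\beta$ of degrees $p,q$, where
$$
(\alpha\circ\beta)(a_1,\ldots,a_{p+q-1})
=\sum_{i=1}^p(-1)^{(q-1)(i-1)}
\alpha\bigl(a_1,\ldots,\beta(a_i,\ldots,a_{i+q-1}),\ldots,a_{p+q-1}\bigr).
$$
For any $p$-cochain $c$, set
$$
\Alt c\,(a_1,\ldots,a_p)=\sum_{\sigma\in\Sym_p}
\sgn(\sigma)\,c(a_{\sigma(1)},\ldots,a_{\sigma(p)}).
$$
If $c$ is a cochain on $S$ or on $A$ with values in $A$, we write
$c=\sum_gc_g\,\ol g$ with each $c_g$ valued in $S$. We let
$\widehat c=\sum_g\widehat c_g\,\ol g$ be the restriction of $\Alt c$ to
arguments in $V$. Thus each $\widehat c_g$ lies in
$$
P^p:=\Hom_\FF(\Wedge^pV,S)=S\ot\Wedge^pV^*.
$$

\subsection*{Cohomology of the skew group algebra}
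Given $g$, choose a basis $x_1,\ldots,x_r$ of $(1-g)V$ and a basis
$x_{r+1},\ldots,x_n$ of $V^g$. Put
$$
\omega_g=x_1^*\wedge\cdots\wedge x_r^*
\qquad\text{and}\qquad
H_g^p=S(V^g)\ot\bigl(\omega_g\wedge\Wedge^{p-r}V^*\bigr)\subset P^p .
$$
So $\omega_g$ is a volume form on $V/V^g$, and $H^p_g=0$ when
$\codim V^g>p$. Let $\pi_g:P^p\to H_g^p$ be the projection that sets
$x_1,\ldots,x_r$ to zero in $S$ and deletes the exterior monomials not
divisible by $\omega_g$. Both $H_g^p$ and $\pi_g$ depend only on the
decomposition $V=(1-g)V\oplus V^g$.

The following description of cohomology is due to Farinati~\cite{Farinati}
and to Ginzburg and Kaledin~\cite{GK}; for the passage between $A$ and
$S$, see also~\cite{CGW,Stefan}. It makes no reference to the bracket,
and it is the starting point of the earlier proofs as well. The group $G$
acts on $A$ by conjugation, and hence on cochains.

\begin{prop}\label{standard}
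The map $\gamma\mapsto\sum_g\pi_g(\widehat\gamma_g)\,\ol g$ on cocycles
induces an isomorphism
$$
\HH^p(A)\ \cong\ \Bigl(\bigoplus_{g\in G}H^p_g\,\ol g\Bigr)^G .
$$
Each class contains a cocycle $\alpha$ such that
$\widehat\alpha_g\in H_g^p$ for all $g$ and
\begin{equation}\label{move}
\alpha(a_1\ol g_1,\ldots,a_p\ol g_p)
=\alpha(a_1,{}^{g_1}a_2,\ldots,{}^{g_1\cdots g_{p-1}}a_p)\,
\ol{g_1\cdots g_p}
\end{equation}
for all $a_i$ in $S$ and $g_i$ in $G$.
\end{prop}

\begin{proof}
The algebra $\FF G\ot(\FF G)^{op}$ is semisimple, so the bar resolution
of $A$ remains a projective bimodule resolution when its tensor products
are taken over $\FF G$. Hence $\HH^\bullet(A)$ is computed by the
subcomplex of cochains that factor through $\FF G$-bimodule maps
$A\ot_{\FF G}\cdots\ot_{\FF G}A\to A$. These are exactly the extensions
by~(\ref{move}) of the $G$-invariant cochains in $C^\bullet(S,A)$. Thus
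restriction to $S$ gives $\HH^p(A)\cong\HH^p(S,A)^G$.

Antisymmetrization embeds the Koszul resolution $S\ot\Wedge^\bullet V\ot S$
of $S$ in the bar resolution (see~\cite[\S3.2]{Loday}). So
$c\mapsto\widehat c$ is an equivariant quasi-isomorphism from
$C^\bullet(S,A)$ to $\bigoplus_gP^\bullet\,\ol g$, where the differential
on $P^\bullet\,\ol g$ is multiplication by $\sum_{i\le r}y_i\ot x_i^*$
with $y_i=x_i-{}^gx_i$. The $y_i$ form a basis of $(1-g)V$. Therefore
$P^\bullet\,\ol g$ is the tensor product of
$S(V^g)\ot\Wedge^\bullet(V^g)^*$, with zero differential, and the $r$
complexes
$$
\FF[y_i]\xrightarrow{\ y_i\ }\FF[y_i]\,x_i^*,
$$
whose cohomology is $\FF x_i^*$. By the K\"unneth formula, $H^p_g$ is a
space of cocycles that maps isomorphically onto the cohomology of
$P^\bullet\,\ol g$ in degree $p$. Coboundaries take values in $I_g$, so
$\pi_g$ induces the inverse isomorphism. This proves the first statement.

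The quasi-isomorphism $c\mapsto\widehat c$ is surjective, and is thus
surjective on cocycles. Lift a given invariant element of
$\bigoplus_gH^p_g\,\ol g$ to a cocycle in $C^p(S,A)$, average the lift
over $G$, and extend it by~(\ref{move}) to obtain $\alpha$.
\end{proof}

We call a cocycle $\alpha$ as in the proposition {\bf adapted}. Its class
is {\bf supported off $K$} if $\widehat\alpha_g=0$ for all $g$ in $K$.
Since $g$ fixes $\widehat\alpha_g$ and acts on $H^p_g$ by the scalar
$(\det g)^{-1}$, we have
\begin{equation}\label{det}
\widehat\alpha_g\neq0\quad\Longrightarrow\quad\det g=1
\quad\Longrightarrow\quad\codim V^g\neq1 .
\end{equation}

\section{Zero brackets in cohomological degree 2}\label{degree2}

We need two lemmas. The first is well known linear algebra, also used in
Case~1 of the proof in~\cite{SW}.

\begin{lemma}\label{linear}
If $V^g+V^h=V$, then $V^{gh}=V^g\cap V^h$ and
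$(1-gh)V=(1-g)V\oplus(1-h)V$. In particular,
$\codim V^{gh}=\codim V^g+\codim V^h$.
\end{lemma}

\begin{proof}
Let $W=(1-g)V+(1-h)V$. Averaging over the group generated by $g$ and $h$
identifies its coinvariants $V/W$ with its invariants $V^g\cap V^h$. So
$$
\dim W=\codim(V^g\cap V^h)=\codim V^g+\codim V^h,
$$
and the sum defining $W$ is direct. As $1-gh=(1-g)h+(1-h)$, the kernel of
$1-gh$ is $V^g\cap V^h$. Its image lies in $W$, and equals $W$ by
dimension.
\end{proof}

The second is the Leibniz rule. For a 2-cocycle $\alpha$ on $A$ and for
$a,b$ in $S$, put
$$
\{a,b\}_g=\alpha_g(a,b)-\alpha_g(b,a).
$$

\begin{lemma}\label{leibniz}
For all $g,h$ in $G$ and $z$ in $V^h$, the map $f\mapsto\{f,z\}_g$
induces a derivation $S(V^h)\to S/I_{gh}$.
\end{lemma}

\begin{proof}
For $a,b$ in $S$, the coefficient of $\ol g$ in
$\delta\alpha(a,b,z)-\delta\alpha(a,z,b)+\delta\alpha(z,a,b)=0$ gives
\begin{equation}\label{twisted}
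\{ab,z\}_g=a\,\{b,z\}_g+\{a,z\}_g\,{}^gb+(z-{}^gz)\,\alpha_g(a,b).
\end{equation}
If $b$ lies in $S(V^h)$, then ${}^gb\equiv b$ and ${}^gz\equiv z$ modulo
$I_{gh}$ by~(\ref{untwist}).
\end{proof}

\begin{thm}\label{main}
If two classes in $\HH^2(S(V)\#G)$ are supported off $K$, then their
Gerstenhaber bracket is zero.
\end{thm}

\begin{proof}
Represent the classes by adapted cocycles $\alpha$ and $\beta$.
By~(\ref{det}) and the hypothesis,
$$
\widehat\alpha=\sum_g f_g\,\omega_g\,\ol g
\qquad\text{and}\qquad
\widehat\beta=\sum_h f'_h\,\omega_h\,\ol h,
$$
where the sums run over elements with fixed space of codimension 2, and
where $f_g\in S(V^g)$ and $f_h'\in S(V^h)$. Fix $u,v,w$ in $V$. For each
such $h$, set
$$
z_h=\omega_h(u,v)\,w+\omega_h(v,w)\,u+\omega_h(w,u)\,v .
$$
The image of $z_h$ in the plane $V/V^h$ is an alternating trilinear
function of the images of $u,v,w$, and so is zero. Hence $z_h\in V^h$.
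Summing over the cyclic permutations of $u,v,w$ in the first line, and
using~(\ref{move}) and ${}^hz_h=z_h$ in the last, we find
\begin{equation}\label{jacobi}
\begin{aligned}
\widehat{\alpha\circ\beta}\,(u,v,w)
&=\sum_{\rm cyclic}\Bigl(\alpha\bigl(\widehat\beta(u,v),w\bigr)
-\alpha\bigl(w,\widehat\beta(u,v)\bigr)\Bigr)\\
&=\sum_h\Bigl(\alpha(f'_h\ol h,z_h)-\alpha(z_h,f_h'\ol h)\Bigr)\\
&=\sum_h\sum_{g\in G}\{f_h',z_h\}_g\ \ol{gh}\,.
\end{aligned}
\end{equation}

Consider a term with $\codim V^{gh}\le3$. We claim that $\widehat\alpha_g$
vanishes on $V^h\times V^h$. This is clear unless $\codim V^g=2$. In that
case, Lemma~\ref{linear} gives $V^g+V^h\neq V$. So the image of $V^h$ in
$V/V^g$ has dimension at most 1, and $\omega_g$ vanishes on
$V^h\times V^h$, as claimed. Thus $\{x,z_h\}_g=0$ for all $x$ in $V^h$.
A derivation that vanishes on generators is zero, so Lemma~\ref{leibniz}
gives $\{f'_h,z_h\}_g\in I_{gh}$.

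The same reasoning applies to $\beta\circ\alpha$. Hence, for the cocycle
$\gamma=[\alpha,\beta]=\alpha\circ\beta+\beta\circ\alpha$, the form
$\widehat\gamma_k$ takes values in $I_k$ whenever $\codim V^k\le3$. For
all other $k$ in $G$, we have $H^3_k=0$. So $\pi_k(\widehat\gamma_k)=0$
for every $k$, and $\gamma$ is a coboundary by
Proposition~\ref{standard}.
\end{proof}

In particular, every class in $\HH^2(S(V)\#G)$ supported off $K$ has
square bracket zero, that is, it is a noncommutative Poisson structure.

\begin{remark}
The computation with Demazure operators in~\cite[Lemma~9.1]{SW} shows
that $z-{}^gz$ divides $\{z^m,z\}_g$ for the particular cocycles used
there. Induction on $m$ in~(\ref{twisted}) shows that this holds for
every cocycle.
\end{remark}

\section{Bracket formulas in arbitrary degree}\label{general}

For $X$ in $P^p$ and $Y$ in $P^q$, define
$$
X*Y=\sum_{i=1}^n\frac{\partial Y}{\partial x_i}\wedge\iota_{x_i}X,
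$$
where $x_1,\ldots,x_n$ is any basis of $V$, the derivative acts on
coefficients, and $\iota_xX=X(x,-,\ldots,-)$. This product does not
depend on the basis. The {\bf Schouten bracket} is
$$
[X,Y]_{\rm Sch}=X*Y-(-1)^{(p-1)(q-1)}\,Y*X.
$$

In place of Lemma~\ref{leibniz} we use the following classical fact
(compare~\cite[\S1.3]{Loday}).

\begin{lemma}\label{multi}
Let $M$ be a module over a commutative algebra $R$, regarded as a
symmetric bimodule. If $c\in C^p(R,M)$ is a cocycle and $p\geq1$, then
$\Alt c$ is a derivation in its first argument.
\end{lemma}

\begin{proof}
Write $\mathbf z=(z_1,\ldots,z_{p-1})$. Sum the equation $\delta c=0$,
with signs, over all orderings of $(a,b,\mathbf z)$ in which $a$ precedes
$b$. Terms containing a product of two arguments cancel in pairs unless
that product is $ab$. Terms in which some $z_i$ acts on the left cancel
those in which it acts on the right. What remains is
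$a\Alt c\,(b,\mathbf z)-\Alt c\,(ab,\mathbf z)+\Alt c\,(a,\mathbf z)\,b=0$.
\end{proof}

For the rest of this section, let $\alpha$ and $\beta$ be adapted
cocycles of degrees $p$ and $q$, and write $X_g=\widehat\alpha_g$ and
$Y_h=\widehat\beta_h$.

\begin{prop}\label{circle}
For each $k$ in $G$,
$$
(\widehat{\alpha\circ\beta})_k\equiv\sum_{gh=k}X_g*Y_h\pmod{I_k}.
$$
\end{prop}

\begin{proof}
Both sides are zero if $p=0$, so let $p\ge1$ and put $m=p+q-1$. Moving a
block of $q$ arguments past $i-1$ others turns the sign
$(-1)^{(q-1)(i-1)}$ in the definition of $\alpha\circ\beta$ into
$(-1)^{i-1}$. Therefore
$$
\widehat{\alpha\circ\beta}\,(v_1,\ldots,v_m)=\sum_\sigma\sgn(\sigma)
\Alt\alpha\,\bigl(\widehat\beta(v_{\sigma(1)},\ldots,v_{\sigma(q)}),
v_{\sigma(q+1)},\ldots,v_{\sigma(m)}\bigr),
$$
where $\sigma$ runs over the $(q,p-1)$-shuffles.

Now $\widehat\beta$ is a sum of terms $f\eta\,\ol h$, with $f\in S(V^h)$
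and $\eta\in\Wedge^qV^*$ divisible by $\omega_h$. The contribution of one
such term is alternating in the $v_j$. We may thus evaluate it on
distinct members $v_j$ of a basis $x_1,\ldots,x_n$ of $V$ made up of
bases of $(1-h)V$ and $V^h$. If
$\eta(v_{\sigma(1)},\ldots,v_{\sigma(q)})\neq0$, then these $q$ arguments
include all the basis vectors in $(1-h)V$. The remaining arguments
$\mathbf z=(v_{\sigma(q+1)},\ldots,v_{\sigma(m)})$ then lie in $V^h$,
and~(\ref{move}) gives
$$
\Alt\alpha\,(f\ol h,\mathbf z)=\sum_g\Alt\alpha_g\,(f,\mathbf z)\,\ol{gh}.
$$
By~(\ref{untwist}), $\alpha_g$ induces a cocycle on $S(V^h)$ with values
in the symmetric bimodule $S/I_{gh}$. So Lemma~\ref{multi} gives
$$
\Alt\alpha_g\,(f,\mathbf z)\equiv
\sum_i\frac{\partial f}{\partial x_i}\,X_g(x_i,\mathbf z)\pmod{I_{gh}}.
$$
Multiplying by $\sgn(\sigma)\,\eta(v_{\sigma(1)},\ldots,v_{\sigma(q)})$
and summing over $\sigma$ yields $(X_g*f\eta)(v_1,\ldots,v_m)$.
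\end{proof}

In characteristic zero, the next theorem is due to Negron and
Witherspoon~\cite{NW2}; special cases appear in~\cite{HT}.

\begin{thm}\label{schouten}
Under the isomorphism of Proposition~\ref{standard}, the class of
$[\alpha,\beta]$ corresponds to
$$
\sum_{g,h\in G}\pi_{gh}\bigl([X_g,Y_h]_{\rm Sch}\bigr)\,\ol{gh}.
$$
Only pairs with $V^g+V^h=V$ contribute to this sum.
\end{thm}

\begin{proof}
Suppose that a nonzero $\xi$ in $V^*$ vanishes on $V^g+V^h$. Then $\xi$
divides $\omega_g$ and $\omega_h$. It therefore divides each partial
derivative of $Y_h$, and it divides $\iota_xX_g$ for $x$ in $V^h$. Since
$Y_h$ has coefficients in $S(V^h)$, it follows that $X_g*Y_h=0$. Likewise
$Y_h*X_g=0$. This proves the second statement.

By Propositions~\ref{standard} and~\ref{circle}, the class of
$[\alpha,\beta]$ corresponds to
$$
\sum_{g,h}\pi_{gh}(X_g*Y_h)\,\ol{gh}
\ -\ (-1)^{(p-1)(q-1)}\sum_{g,h}\pi_{hg}(Y_h*X_g)\,\ol{hg}.
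$$
Invariance gives $Y_h*X_{hgh^{-1}}={}^h(Y_h*X_g)$. We claim that this form
has the same image under $\pi_{hg}$ as $Y_h*X_g$. We may assume that
$Y_h*X_g\neq0$. Then $V^g+V^h=V$, and $\det h=1$ by~(\ref{det}). By
Lemma~\ref{linear}, $h$ fixes $V^{hg}$ pointwise and preserves $(1-hg)V$.
So $h$ commutes with $\pi_{hg}$ and acts on $H^\bullet_{hg}$ by
$(\det h)^{-1}=1$, which proves the claim. Reindexing by $g'=hgh^{-1}$
now turns the second sum into
$\sum_{g',h}\pi_{g'h}(Y_h*X_{g'})\,\ol{g'h}$.
\end{proof}

We end with two consequences. The first is the extension of
Theorem~\ref{main} found in~\cite{NW2}, and the second is the other main
vanishing theorem of~\cite{SW}.

\begin{cor}
The class of $[\alpha,\beta]$ is zero in each of the following cases.
\begin{enumerate}
\item $X_g=0$ unless $\codim V^g=p$, and $Y_h=0$ unless $\codim V^h=q$.
\item All $X_g$ and $Y_h$ have constant coefficients.
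\end{enumerate}
\end{cor}

\begin{proof}
In the first case, a pair contributing to Theorem~\ref{schouten} has
$\codim V^{gh}=p+q$ by Lemma~\ref{linear}, and then $H^{p+q-1}_{gh}=0$.
In the second case, every Schouten bracket $[X_g,Y_h]_{\rm Sch}$ is zero.
\end{proof}

\end{document}
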